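\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ttt}[theorem]{}
\newtheorem{nota}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\eop}{\hfill$\square$}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Supersingular $K3$ surfaces with prescribed Frobenius]{On supersingular $K3$ surfaces over finite fields with prescribed Frobenius}
\author{Claude}
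\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which lattices with an isometry occur as the N\'eron--Severi lattice, with its Frobenius, of a supersingular $K3$ surface over a given finite field of odd characteristic. No extension of the base field is needed. As applications, we find the maximal Picard number for each Artin invariant and, in large characteristic, a numerical criterion for the zeta function.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $q=p^a$, and $k$ an algebraic closure of $\F_q$. The zeta function of a $K3$ surface $X$ over $\F_q$ is determined by the characteristic polynomial $\Phi$ of the geometric Frobenius on $H^2_{\text{\'et}}(X_k,\Q_\ell(1))$. One calls $X$ \emph{supersingular} if $\NS(X_k)$ has rank $22$. By the Tate conjecture \cite{Ch,MP}, this happens exactly when $\Phi$ is a product of cyclotomic polynomials. Then $\Phi$ is the characteristic polynomial of the isometry by which the Frobenius acts on $\NS(X_k)$.

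Over $k$, supersingular $K3$ surfaces are classified in the following terms. For an even lattice $L$, write $A_L:=L^\vee/L$. A \emph{root} is a vector of square $-2$. A \emph{supersingular $K3$ lattice} is an even lattice $N$ of signature $(1,21)$ with $A_N\cong\F_p^{2\sigma}$. The \emph{Artin invariant} $\sigma$ takes the values $1,\ldots,10$. By Milgram's formula, $A_N$ is a non-split quadratic space over $\F_p$.

For such a space $W$, let $\varphi$ be the $p$-th power map on the second factor of $W\otimes k$. A maximal isotropic subspace $K\subset W\otimes k$ is \emph{strictly characteristic} if $\dim K\cap\varphi K=\dim K-1$ and $K$ contains no non-zero $\varphi$-stable subspace.

\begin{theorem}[Artin, Ogus, Bragg--Lieblich]\label{torelli}
Let $Y$ be a supersingular $K3$ surface over $k$ and $N:=\NS(Y)$.
\begin{enumerate}
\item[a)] $N$ is a supersingular $K3$ lattice. The ample cone is a chamber for the group generated by the reflections in the roots.
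\item[b)] The kernel $K_Y$ of $N\otimes k\to H^2_{\rm dR}(Y)$ is a strictly characteristic subspace of $(pN^\vee/pN)\otimes k\cong A_N\otimes k$.
\item[c)] An isometry $\NS(Y)\to\NS(Y')$ that respects the ample cones and maps $K_Y$ to $K_{Y'}$ is induced by a unique isomorphism $Y\to Y'$.
\item[d)] Every pair $(N,K)$ of a supersingular $K3$ lattice and a strictly characteristic subspace arises from some $Y$.
\end{enumerate}
\end{theorem}

\begin{rems}
i) For $p\geq5$, see \cite{Ar,Og1,Og2}. The case $p=3$ was completed in \cite{BL}.

ii) For abelian varieties, the Honda--Tate theorem tells which zeta functions occur over a given finite field. The same problem for $K3$ surfaces was studied by K.\,Kedlaya and A.\,Sutherland \cite{KS}. The existence theorems of L.\,Taelman \cite{Ta} and K.\,Ito \cite{It} concern the transcendental factor of $\Phi$ and allow a base extension. They say nothing in the supersingular case, where that factor is~$1$.

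iii) Some restrictions are known. According to A.-S.\,Elsenhans and J.\,Jahnel \cite[Theorem~1.9]{EJ}, the number $q\Phi(-1)$ is a square in $\Q$ for every $K3$ surface over $\F_q$. Restrictions are also the subject of the recent preprint \cite{AS}. M.\,Artin \cite[6.8]{Ar} observed that the Picard number over $\F_p$ cannot be $22$. In the other direction, M.\,Sch\"utt \cite{Sc} showed that $21$ is attained, with $\sigma=1$.
\end{rems}

\begin{ttt}
Theorem~\ref{torelli} turns the existence problem into the question whether certain twisted forms of the space of strictly characteristic subspaces have a rational point. We will answer this question for all of these forms. The outcome is a criterion in which periods no longer appear.
\end{ttt}

\begin{theorem}\label{main}
Let $p$ be an odd prime, $q=p^a$, $N$ a supersingular $K3$ lattice, and $g$ an isometry of $N$. There is a supersingular $K3$ surface $X$ over $\F_q$ such that $\NS(X_k)$, with its geometric Frobenius, is isomorphic to $(N,g)$, if and only if the following conditions hold.
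\begin{enumerate}
\item[a)] $g$ fixes a vector of positive square that is orthogonal to no root.
\item[b)] The determinant of $g$ on $A_N$ is $(-1)^a$.
\item[c)] The $\F_p[g]$-module $A_N$ can be generated by $a$ elements.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition a) forces $g$ to be of finite order. For given $p$, there are ten lattices $N$, each with finitely many conjugacy classes of such isometries. The zeta functions of the supersingular $K3$ surfaces over $\F_q$ are thus read off from this finite list, for all $a$ at once.
\end{remark}

\begin{theorem}\label{picard}
Let $p$ be an odd prime, $q=p^a$, and $1\leq\sigma\leq10$. Then there are supersingular $K3$ surfaces $X$ of Artin invariant $\sigma$ over $\F_q$. The maximum of their Picard numbers over $\F_q$ is
$$\begin{cases}22-2\sigma+a&\text{if }a\leq2\sigma,\\ 22&\text{if }a>2\sigma\text{ is even},\\ 21&\text{if }a>2\sigma\text{ is odd}.\end{cases}$$
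In particular, every Artin invariant occurs over every prime field of odd characteristic.
\end{theorem}

\begin{ttt}
In large characteristic, the criterion can often be expressed in terms of $\Phi$ alone. Write $\Phi=\prod_m\psi_m^{k_m}$, for $\psi_m$ the $m$-th cyclotomic polynomial.

\smallskip\noindent
{\bf Definition.} A prime $\ell$ is \emph{self-conjugate} modulo $m$ if $-1$ is a power of $\ell$ modulo the prime-to-$\ell$ part of $m$. Among the integers $m$ with $k_m>0$, we \emph{join} $m$ and $m'$ if $m/m'$ is a power of a prime that is self-conjugate modulo $m$. The connected components of this graph are the \emph{blocks} of $\Phi$. The block containing $1$ is called \emph{principal}. The \emph{degree} of a block $B$ is $\sum_{m\in B}k_m\deg\psi_m$.
\end{ttt}

\begin{theorem}\label{zeta}
Let $\Phi=\prod_m\psi_m^{k_m}$ be of degree $22$. If $\Phi$ belongs to a $K3$ surface over $\F_q$, then
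\begin{enumerate}
\item[a)] $q\Phi(-1)$ is a square in $\Q$, possibly zero, and
\item[b)] every non-principal block either has degree divisible by $8$, or contains some $m$ modulo which $p$ is self-conjugate.
\end{enumerate}
Conversely, there is an absolute and effective constant $p_0$ such that, for $p\geq p_0$, $k_1\geq3$, and $k_2\notin\{1,2\}$, these two conditions imply that $\Phi$ belongs to a $K3$ surface over $\F_q$.
\end{theorem}

\begin{rems}
i) The blocks, and the local lattices used in the proof, follow the work of B.\,Gross and C.\,McMullen \cite{GM}, E.\,Bayer-Fluckiger and L.\,Taelman \cite{BT}, and E.\,Bayer-Fluckiger \cite{BF} on isometries of even unimodular lattices.

ii) The converse in Theorem~\ref{zeta} is false without a hypothesis on the multiplicities, cf.\ Example~\ref{ex21}. For the excluded multiplicities and for small $p$, we have only the lattice-theoretic criterion of Theorem~\ref{main}. Characteristic $2$ is not treated.
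\end{rems}

\section{The proof of the main theorem}

\begin{proposition}\label{period}
Let $W$ be a non-split quadratic space of dimension $2\sigma$ over $\F_p$ and $g\in O(W)$. There is a strictly characteristic subspace $K\subset W\otimes k$ with $\varphi^aK=gK$ if and only if $\det g=(-1)^a$ and $W$ is generated by $a$ elements over $\F_p[g]$.
\end{proposition}

\begin{remark}
The strictly characteristic subspaces form a Deligne--Lusztig variety of Coxeter type. For $g=1$, its points were counted by G.\,Lusztig \cite{Lu}. We will not use his results. Instead, a congruence settles the case where $g$ preserves no isotropic subspace, and the general case is reduced to this one by means of twisted polynomials. Twisted polynomials with a symmetry have been used to encode forms in \cite{GV,El}.
\end{remark}

\begin{nota}
Let $R:=\F_q[\tau,\tau^{-1}]$ be the twisted Laurent polynomial ring, with $\tau\alpha=\alpha^p\tau$ for $\alpha\in\F_q$. Every left ideal of $R$ is principal. The centre is $Z:=\F_p[T,T^{-1}]$, for $T:=\tau^a$. We equip $R$ with the anti-involution given by $\tau^*=\tau^{-1}$ and $\alpha^*=\alpha$.

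A \emph{quadratic module} is a left $R$-module $M$ of finite dimension over $\F_q$, with a non-degenerate symmetric $\F_q$-bilinear form such that $(\tau x,\tau y)=(x,y)^p$. We call $M$ \emph{admissible} if it is a split quadratic space of positive even dimension and $\tau$ interchanges the two families of maximal isotropic subspaces. If $I$ is an isotropic submodule of an admissible $M$, then $I^\perp/I$ is admissible, too.

For $\dim M=2\sigma>0$, we call $e\in M$ a \emph{basic vector} if
$$(e,\tau^ie)=0\quad\text{for }0\leq i<\sigma,\qquad(e,\tau^\sigma e)\neq0\,.$$
Then the Gram matrix of $e,\tau e,\ldots,\tau^{2\sigma-1}e$ has two zero blocks on the diagonal and two invertible triangular blocks off the diagonal. Hence these vectors form a basis. Such bases appear in \cite[\S3]{Og1}.
\end{nota}

\begin{lemma}\label{basic}
Let $M$ be a quadratic module of dimension $2\sigma$ and $K\subset M$ an isotropic subspace of dimension $\sigma$. Suppose that $\dim K\cap\tau K=\sigma-1$ and that $K$ contains no non-zero submodule. Then $M$ has a basic vector.
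\end{lemma}

\begin{proof}
Put $K_j:=K\cap\tau^{-1}K\cap\cdots\cap\tau^{-j}K$. Then $K_{j+1}=K_j\cap\tau^{-1}K_j$ and, for $j\geq1$, both spaces on the right lie in $\tau^{-1}K_{j-1}$. By induction, the dimension drops by at most one in each step. Thus, there is some $0\neq e\in K_{\sigma-1}$.

The vectors $e,\ldots,\tau^{\sigma-1}e$ lie in $K$. They are independent, as otherwise they would span a submodule. For the same reason, $\tau^\sigma e\notin K=K^\perp$. Since $\tau^\sigma e$ is orthogonal to $\tau e,\ldots,\tau^{\sigma-1}e$, it is not orthogonal to $e$.
\end{proof}

\begin{lemma}\label{count}
An admissible module without non-zero isotropic submodules has a basic vector.
\end{lemma}

\begin{proof}
Let $2\sigma$ be the dimension. Consider the graph whose vertices are the maximal isotropic subspaces, two of them being adjacent if they meet in dimension $\sigma-1$. This is the dual polar graph $D_\sigma(q)$. It is connected and bipartite, the two parts being the two families. By \cite[Theorem~9.4.3]{BCN}, its adjacency operator $\Delta$ has the eigenvalues
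$$\theta_j=\frac{q^{\sigma-j}-q^j}{q-1}\,,\qquad j=0,\ldots,\sigma\,.$$
The eigenspaces are defined over $\Q$, and $\tau$ acts on each of them with finite order and hence with integral trace. For $0<j<\sigma$, we have $q\mid\theta_j$. The eigenspace for $\theta_0\equiv1\pmod q$ consists of the constants. That for $\theta_\sigma\equiv-1\pmod q$ is spanned by the function that is $1$ on one family and $-1$ on the other, and $\tau$ acts on it by $-1$. Therefore,
$$\#\{K\mid\dim K\cap\tau K=\sigma-1\}=\Tr(\Delta\tau)\equiv2\pmod q\,.$$
As $q$ is odd, there is such a $K$. Lemma~\ref{basic} applies to it.
\end{proof}

\begin{ttt}
The skew field of fractions $D=R\otimes_Z\F_p(T)$ embeds into the twisted Laurent series fields $\F_q((\tau))$ and $\F_q((\tau^{-1}))$, which are interchanged by $*$. For $z\in D$, let $c(z)\in\F_q$ be the constant term of the first expansion minus that of the second. Then $c$ vanishes on $R$, and
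$$c(z^*)=-c(z),\qquad c(\alpha z)=c(z\alpha)=\alpha c(z),\qquad c(\tau z\tau^{-1})=c(z)^p .$$
Let $S\in R$ be a non-constant element with $S^*=-S$. Its exponents run from $-\sigma$ to $\sigma$, for some $\sigma>0$. On $M_S:=R/RS$, which has dimension $2\sigma$, we put
$$(x,y):=c(xS^{-1}y^*)\,.$$
By the rules above, this form is well defined, symmetric, and compatible with $\tau$. The two expansions of $S^{-1}$ begin with $\tau^\sigma$ and $\tau^{-\sigma}$, respectively. Hence $(1,\tau^i)$ vanishes for $0\leq i<\sigma$, but not for $i=\sigma$. So $M_S$ is a quadratic module with the basic vector $1$.
\end{ttt}

\begin{lemma}\label{MS}
Every quadratic module with a basic vector $e$ is isomorphic to some $M_S$.
\end{lemma}

\begin{proof}
Let $2\sigma$ be the dimension and $b:=\sum_{i\geq\sigma}\tau^i\,(\tau^{-i}e,e)\in\F_q((\tau))$. Write $\ct$ for the constant term. Testing on monomials, we find
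$$(xe,e)=\ct(xb)+\ct(xb^*)\qquad\text{for all }x\in R\,.$$
Let $F$ generate the annihilator of $e$. We may assume that its exponents run from $-\sigma$ to $\sigma$. The formula, applied to all $\tau^iF$, shows that $Fb=-Fb^*$, coefficient by coefficient. The left hand side involves only non-negative powers of $\tau$ and is non-zero. The right hand side involves only non-positive powers. So both are equal to a constant $\gamma\neq0$.

For $S:=\gamma^{-1}F$, we obtain $b=S^{-1}$ in $\F_q((\tau))$ and $b^*=-S^{-1}$ in $\F_q((\tau^{-1}))$. Consequently, $S^*=-S$ and $(xe,e)=c(xS^{-1})$. This implies $(xe,ye)=c(xS^{-1}y^*)$.
\end{proof}

\begin{ttt}\label{morita}
{\bf Localization.}
A quadratic module is the orthogonal sum of its primary components $M_\frakp$, for $\frakp$ the maximal ideals of $\F_p[T+T^{-1}]$. Let $O$ be the completion of $Z$ at $\frakp$, with the involution $\overline T=T^{-1}$. There are three cases. Either $O$ is a product of two discrete valuation rings that are interchanged, or it is a discrete valuation ring with a non-trivial involution on the residue field, or $T\equiv\pm1$. In the last case, which we call \emph{ramified}, $O=\F_p[[\pi]]$ with $\overline\pi=-\pi$. In the other two, $\pi$ denotes a generator of $\frakp$.

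The ring $R$ is an Azumaya algebra of degree $a$ over $Z$. As the residue fields are finite, $R_\frakp:=R\otimes_ZO\cong M_a(O)$. The involution takes the form $x^*=H\overline x^tH^{-1}$ for some $H\in GL_a(O)$, and we may choose $H$ hermitian. In the unramified cases, this follows from Hilbert's Theorem~90. In the ramified case, the alternative is a skew-hermitian $H$. The involution induced on $M_a(\F_p)$ would then be symplectic, and its fixed elements would have degree at most $a/2$ over $\F_p$. But it fixes $\F_q$.

On $\F_p(T)$, the function $c$ is minus the sum of the residues of $f\,dT/T$ at the closed points of $\mathbb{G}_m$. Its component $\lambda\colon O[1/\pi]/O\to\F_p$ at $\frakp$ satisfies $\lambda(\overline f)=-\lambda(f)$. It identifies the $\F_p$-dual of a finite $O$-module with its dual with values in $O[1/\pi]/O$. By a \emph{linking form}, we mean a finite $O$-module $Q$ with a non-degenerate skew-hermitian form $\beta\colon Q\times Q\to O[1/\pi]/O$.

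The form on a quadratic module amounts to the symmetric $\F_p$-bilinear form $\Tr_{\F_q/\F_p}(x,y)$, for which the adjoint of $z\in R$ is $z^*$. Thus, hermitian Morita theory \cite[Chapter~I, \S9]{Kn} identifies the $\frakp$-primary quadratic modules with the linking forms, by
$$M_\frakp=Q^a,\qquad\Tr_{\F_q/\F_p}(x,y)=\lambda\Big(\sum_{i,j}(H^{-1})_{ji}\,\beta(x_i,y_j)\Big).$$
This is compatible with submodules and orthogonal complements. The module $M_\frakp$ is cyclic if and only if $Q$ is generated by $a$ elements.

For a non-singular skew-hermitian $\Sigma\in M_a(O)$, let $Q_\Sigma$ be the module $O^a/O^a\Sigma$ of row vectors, with $\beta(v,w)=v\Sigma^{-1}\overline w^t$. This is the discriminant form of the lattice with Gram matrix $-\Sigma$. We have $\Tr_{\F_q/\F_p}c(z)=c(\operatorname{Trd}z)$, for $\operatorname{Trd}$ the reduced trace. It follows that $(M_S)_\frakp$ corresponds to $Q_\Sigma$, for $\Sigma=H^{-1}S$. Replacing $S$ by $GSG^*$ replaces $\Sigma$ by $P\Sigma\overline P^t$, for $P=H^{-1}GH$.
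\end{ttt}

\begin{lemma}\label{local}
Let $Q$ be a linking form generated by $a$ elements and $J\subset Q$ a maximal isotropic submodule. Suppose that $J^\perp/J\cong Q_\Sigma$ for some $\Sigma\in M_a(O)$. Then $Q\cong Q_{P\Sigma\overline P^t}$ for some $P\in M_a(O)$.
\end{lemma}

\begin{proof}
As $p$ is odd, skew-hermitian lattices and linking forms over $O$ have the usual Jordan splittings. In the unramified cases, they are orthogonal sums of cyclic modules. In the ramified case, the summands are of rank one with a scale of odd valuation, or hyperbolic planes with a scale of even valuation. We note three consequences.

First, $Q$ is the discriminant form of a lattice whose rank $d\leq a$ is the minimal number of generators of $Q$. Second, there is exactly one unimodular lattice of each rank, except that the rank has to be even in the ramified case. Third, in the ramified case, the rank of a lattice has the same parity as the length of its discriminant form. In that case, we therefore have
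$$d\equiv\operatorname{length}Q\equiv\operatorname{length}(J^\perp/J)\equiv a\pmod2\,.$$
Adding a unimodular lattice, we see in all cases that $Q$ is the discriminant form of a lattice $\Lambda$ of rank $a$.

The submodule $J$ defines an overlattice $\Lambda'$ with discriminant form $J^\perp/J$. This form has no non-zero isotropic submodule and is therefore annihilated by $\pi$. So $\Lambda'$ is the orthogonal sum of a $\pi$-modular and a unimodular lattice. The first is determined by $J^\perp/J$, according to Hensel's lemma, and the second by its rank. The same holds for the lattice with Gram matrix $-\Sigma$, which is thus isometric to $\Lambda'$. Let $P$ be the matrix of the inclusion $\Lambda\subset\Lambda'$.
\end{proof}

\begin{ttt}
{\bf Proof of Proposition~\ref{period}.}
Put $M:=\{x\in W\otimes k\mid\varphi^ax=gx\}$. By Lang's theorem, this is an $\F_q$-structure on $W\otimes k$. It is a quadratic module, with $\tau$ acting as $\varphi$ and $T$ acting as $g$. The subspaces $K\subset W\otimes k$ with $\varphi^aK=gK$ are exactly those defined over this $\F_q$-structure.

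As $W$ is non-split, $\varphi$ interchanges the two families of maximal isotropic subspaces of $W\otimes k$. The map $g$ does so if and only if $\det g=-1$. Hence $M$ is split if and only if $\det g=(-1)^a$, and then it is admissible.

The $\F_q[T]$-modules $M$ and $W\otimes\F_q$ become isomorphic over $k$ and are therefore isomorphic. So $M\cong W^a$ as $Z$-modules. In the notation of~\ref{morita}, this shows that $Q\cong W_\frakp$ as $O$-modules. Consequently, $M$ is cyclic if and only if $W$ is generated by $a$ elements.

\step{Necessity.} If $K$ exists, then $M$ is split. By Lemma~\ref{basic}, it has a basic vector and is thus cyclic.

\step{Sufficiency.} Now $M$ is admissible and cyclic. Choose a maximal isotropic submodule $I\subset M$. Lemmas~\ref{count} and~\ref{MS} show that $I^\perp/I\cong M_{S_0}$ for some $S_0$.

For every $\frakp$ with $M_\frakp\neq0$, Lemma~\ref{local} yields some $G_\frakp\in R_\frakp$ such that $G_\frakp S_0G_\frakp^*$ defines the same linking form as $M_\frakp$. For the other $\frakp$, put $G_\frakp:=1$. There is a left ideal of $R$ with the completions $R_\frakp G_\frakp$. Let $G$ be a generator. Then $G\in R_\frakp^\times G_\frakp$ for all $\frakp$. Hence, for $S:=GS_0G^*$, the quadratic modules $M$ and $M_S$ have isomorphic primary components.

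Therefore, $M\cong M_S$ has a basic vector $e$. The span $K$ of $e,\varphi e,\ldots,\varphi^{\sigma-1}e$ over $k$ is maximal isotropic and satisfies $\varphi^aK=gK$ and $\dim K\cap\varphi K=\sigma-1$. The spaces $\varphi^iK$ span $W\otimes k$, so a $\varphi$-stable subspace of $K$ is orthogonal to everything. Thus, $K$ is strictly characteristic. \eop
\end{ttt}

\begin{ttt}
{\bf Proof of Theorem~\ref{main}.}
Let $\gamma$ be the $q$-th power map on $k$.

Suppose that $X$ exists. The class of an ample divisor on $X$ shows a). The first Chern class in de Rham cohomology is compatible with $\gamma$, which acts on $N\otimes k$ as $g^{-1}\varphi^a$. Hence $K=K_{X_k}$ satisfies $\varphi^aK=gK$, and Proposition~\ref{period} gives b) and~c).

Conversely, suppose that a), b), and c) hold. Let $h$ be a vector as in a) and $K$ a subspace as in Proposition~\ref{period}. By Theorem~\ref{torelli}.d), there is a surface $Y$ over $k$ with $(\NS(Y),K_Y)\cong(N,K)$. The reflections in the roots and the map $-1$ preserve $K$. So we may assume that $h$ is ample, and then $g$ preserves the ample cone.

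The surface $Y':=Y\otimes_{k,\gamma}k$ has the same lattice and the same ample cone as $Y$, while $K_{Y'}=\varphi^aK=gK$. By Theorem~\ref{torelli}.c), $g$ is induced by an isomorphism $Y\to Y'$. Composing it with the projection to $Y$, we obtain a $\gamma$-semilinear automorphism $\theta$ of $Y$ with $\theta^*=g^{-1}$ on $N$.

Choose $n$ such that $g^n=1$ and that $Y$ has a model $Y_1$ over $\F_{q^n}$ over which all of $N$ is defined. Then $\theta^n$ and $1\otimes\gamma^n$ differ by a $k$-automorphism of $Y$ that is trivial on $N$. By the uniqueness in Theorem~\ref{torelli}.c), they are equal. So $\theta$ is a descent datum on $Y_1$ for $\F_{q^n}/\F_q$. It is effective, as $Y_1$ is projective. On the resulting surface, the geometric Frobenius acts as $g$. \eop
\end{ttt}

\section{Applications and examples}

\subsection{Picard numbers and Artin invariants}

\begin{lemma}\label{extend}
Let $L$ be an even negative definite lattice of rank $r\leq19$ without roots and $g$ an isometry of $L$ without non-zero fixed vectors. Write $A_L=A_p\perp A'$, for $A_p$ the $p$-part, and suppose the following.
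\begin{enumerate}
\item[i)] $A_p$ is annihilated by $p$, and $g$ acts trivially on $A'$.
\item[ii)] Each primary component of $A'$ is generated by two elements, except that the $2$-part may need three if it has an orthogonal summand of order~$2$.
\end{enumerate}
Let $1\leq s\leq21-r$ and $s\equiv\dim A_p\pmod2$. Then $g$ extends, by the identity on $L^\perp$, to a supersingular $K3$ lattice $N\supset L$. This extension fulfills Theorem~\ref{main}.a), and $A_N\cong A_p\oplus\F_p^s$, with $g$ trivial on the second summand.
\end{lemma}

\begin{proof}
Choose a quadratic space $A''$ of dimension $s$ over $\F_p$ such that $A_p\perp A''$ is non-split, i.e., of signature $4$ modulo $8$. By Milgram's formula, $A_L$ has signature $-r$. So $A'(-1)\perp A''$ has signature $4+r\equiv1-(21-r)\pmod8$.

According to V.\,Nikulin \cite[Theorem~1.10.1]{Ni}, this congruence suffices for the existence of an even lattice $L'$ of signature $(1,21-r)$ with that discriminant form, provided each primary component needs fewer than $22-r$ generators. For the $2$-part, $22-r$ generators are allowed if there is an orthogonal summand of order $2$. Our assumptions guarantee this.

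Let $N$ be obtained by gluing $L$ and $L'$ along $A'$. By i), $g$ extends. No root of $N$ is orthogonal to $L'$, and the hyperplanes orthogonal to the roots are locally finite in the positive cone. So a general vector of positive square in $L'$ is orthogonal to no root.
\end{proof}

\begin{ttt}
{\bf Proof of Theorem~\ref{picard}.}
The Picard number $\rho$ of $X$ is the rank of the fixed lattice $N^g$. The image of $N^g$ in $N/pN$ has dimension $\rho$. It meets $pN^\vee/pN\cong A_N$ in dimension at least $\rho+2\sigma-22$. By Theorem~\ref{main}.c), the fixed space of $g$ on $A_N$ has dimension at most $a$. Hence $\rho\leq22-2\sigma+a$. For $a$ odd, Theorem~\ref{main}.b) shows that $g\neq1$ and thus $\rho\leq21$.

Write the asserted maximum as $22-r$. For $r=0$, the isometry $g=1$ fulfills the conditions of Theorem~\ref{main}. Otherwise, $r\equiv a\pmod2$ and $1\leq2\sigma-r\leq a$.

For $r=1$, take $L:=\langle-2p\rangle$ and $g:=-1$. For $r\geq2$, take $L:=D_r(-p)$, where $D_r\subset\Z^r$ is the lattice of vectors with even coordinate sum. Let $g$ be a signed permutation with two negative cycles, of lengths $r-1$ and $1$. It lies in the Weyl group and so acts trivially on $A'\cong D_r^\vee/D_r$. Moreover,
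$$A_p\cong\F_p[T]/(T^{r-1}+1)\oplus\F_p[T]/(T+1)\,.$$
In both cases, $g$ has determinant $(-1)^r=(-1)^a$ on $A_p$ and does not have the eigenvalue $1$ there. The module $A_p$ is cyclic for $r$ odd. For $r$ even, it is generated by $2\leq a$ elements. There are no roots in $L$. Lemma~\ref{extend}, with $s=2\sigma-r$, now yields a pair $(N,g)$ to which Theorem~\ref{main} applies. \eop
\end{ttt}

\subsection{The zeta function}

\begin{nota}
For $g$ as in Theorem~\ref{main}, the space $N\otimes\Q$ is the orthogonal sum of the kernels $V_m$ of $\psi_m(g)$. For $m\geq2$, they are negative definite. For $m\geq3$, $V_m$ is the trace form of a hermitian space of dimension $k_m$ over $E_m:=\Q(\zeta_m)$, on which $g$ acts as $\zeta_m$. We write $E_m^+$ for the real subfield and $V_B:=\bigoplus_{m\in B}V_m$.

Given a prime $\ell$, we denote the prime-to-$\ell$ part of $m$ by $m_0$. For $m\geq3$, the places of $E_m^+$ above $\ell$ split in $E_m$ if and only if $\ell$ is not self-conjugate modulo~$m$. In this case, $V_m\otimes\Q_\ell$ is hyperbolic.
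\end{nota}

\begin{ttt}
{\bf Proof of Theorem~\ref{zeta}, necessity.}
Condition a) is \cite[Theorem~1.9]{EJ}. For b), let $B$ be a non-principal block such that $p$ is self-conjugate modulo no $m\in B$. Then $V_B\otimes\Q_p$ is hyperbolic.

For $\ell\neq p$, the idempotents of $\Z_\ell[g]$ split $N\otimes\Z_\ell$ into even unimodular lattices, one for each value of $m_0$. If $\ell$ is self-conjugate modulo $m_0$, then all the $m$ with this $m_0$ lie in one block. If not, then each of the corresponding spaces $V_m\otimes\Q_\ell$ is hyperbolic.

So $V_B$ contains an even unimodular lattice at every prime, and hence globally. Since it is definite, its dimension is divisible by $8$. \eop
\end{ttt}

\begin{ttt}
{\bf Proof of Theorem~\ref{zeta}, sufficiency.}
Let $n$ be the least common multiple of all $m$ with $\deg\psi_m\leq22$. We assume $p\nmid n$. We will construct a space $V=\bigoplus_{m\geq2}V_m$ and a lattice $L\subset V$, to which Lemma~\ref{extend} applies.

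Recall that $\psi_1(-1)=-2$ and $\psi_{2\ell^j}(-1)=\ell$, for $\ell$ a prime and $j\geq1$, while $\psi_m(-1)=1$ for the other $m\geq3$. If $k_2=0$, then $k_1$ is even. In this case, condition a) means that $a$ is even and that $\sum_{j\geq1}k_{2\ell^j}$ is even for every prime $\ell$.

\step{First step. Local lattices.}
We prescribe the completions of the $V_m$ by prescribing lattices with orthogonal bases. The \emph{invariant} of a hermitian space at a place of $E_m^+$ is the class of its determinant modulo norms. If $k_2\geq3$, then all completions of $V_2$ will have the determinant
$$d:=(-1)^{k_2}\,p^a\,2^t\prod_{\ell\text{ odd}}\ell^{\sum_{j\geq1}k_{2\ell^j}},\qquad t:=\sum_{j\geq1}k_{2^j}\,,$$
modulo squares.

\smallskip
i) Suppose that $m_0\geq3$. Then $E_m/E_m^+$ is unramified above $\ell$, and we start with a lattice that is self-dual for the trace form. To \emph{scale} it at a place of $E_m^+$ above $\ell$ means to multiply the norm of a basis vector by a uniformizer at this place. At a split place, this adds a hyperbolic space to the discriminant form. At an inert place, it changes the invariant and adds a hermitian line over the residue field. For $\ell$ odd, such a line is a non-split quadratic space over $\F_\ell$.

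For $\ell\neq p$, we scale only if $\ell$ is self-conjugate modulo $m_0$. In that case, we fix a place of $E_{m_0}^+$ above $\ell$. We scale once above this place, for an even number of the $m$ with the given $m_0$. The resulting lines are anti-isometric, compatibly with $g$. Gluing them in pairs yields a unimodular lattice. It is even, since $1-g$ is invertible on it and $((1-g)y)^2=2(y,y-gy)$.

\smallskip
ii) At $\ell=p$, we scale once for every $m\geq3$. Call $m$ \emph{flexible} if $p$ is self-conjugate modulo $m$ and, in addition, there are two places of $E_m^+$ above $p$ or $\min(a,k_m)\geq2$. For flexible $m$, we may instead scale twice, at two places or at two basis vectors, respectively.

If $k_2\geq3$, we take for $V_2$ the sum of a unimodular lattice and a $p$-modular lattice, the latter of rank $1$ for $a$ odd and of rank $2$ for $a$ even. Multiplying one basis norm in each summand by a non-square unit preserves the determinant and changes the Hasse invariant.

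\smallskip
iii) Suppose that $\ell\neq p$ is odd and $m=\ell^j$ or $m=2\ell^j$, with $j\geq1$. Then $E_m/E_m^+$ is ramified at $\ell$ and the different of $E_m$ has odd valuation. So there is a lattice with discriminant group $\F_\ell^{k_m}$. The isometry $g$ acts on this group by $+1$ or $-1$, respectively. Multiplying one basis norm by a unit that is not a norm changes both the invariant and the determinant of this $\F_\ell$-space.

We pass to a maximal integral overlattice of the sum over all $m=\ell^j$, and likewise for $m=2\ell^j$. The two discriminant forms are anisotropic and thus of dimension at most $2$. The first is kept. If $k_2\geq3$, we remove the second by gluing with a lattice in $V_2$ that has the opposite discriminant form. The determinant of that lattice is adjusted to $d$ by means of its unimodular summand. If $k_2=0$, then the $\F_\ell$-space given by the $m=2\ell^j$ has even dimension. We choose the units such that it is split, and nothing has to be removed.

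\smallskip
iv) Suppose that $\ell=2$ and $m=2^j$, with $j\geq1$. We take $k_m$ summands $\Z_2[\zeta_m]$, each with a form $2^{1-j}\Tr(ux\overline y)$ for a real unit $u$. These lattices are odd and unimodular. For $j\geq2$, both invariants occur as $u$ varies.

In one such summand, $x^2$ is odd exactly when $x$ is a unit. Hence a characteristic vector $w$ is a generator of the ideal $(2/(1-\zeta_m))$, and $(gw-w)/2$ has odd square. Now let $\Lambda$ be a sum of an even number of such summands, $\Lambda_0$ its even sublattice, and $w$ a characteristic vector of $\Lambda$. Then $(gw-w)/2\in\Lambda_0$. Since $\Lambda_0^\vee=\Lambda+\Z_2\,w/2$, we see that $g$ acts trivially on $\Lambda_0^\vee/\Lambda_0$, a group of order at most $4$.

There are $t$ summands altogether. If $t$ is even, we use the even sublattice of their sum. If $t$ is odd, then $k_2\geq3$. We replace one summand $\langle u\rangle$ in $V_2$ by $\langle2u\rangle$ and add it to the even sublattice of the sum of the others. The units in $V_2$ are chosen such that the determinant is $d$.

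\smallskip
For all these choices, the local lattices fulfill conditions i) and ii) of Lemma~\ref{extend}. On $A_p$, the map $g$ is semisimple with determinant $(-1)^a$. Its eigenvalues differ from $1$ and have multiplicities at most $a$, and $\dim A_p\equiv a\pmod2$.

\step{Second step. Global spaces.}
For $m\geq3$, let $\varepsilon_m\in\Z/2\Z$ be the sum of the prescribed invariants, including those of a negative definite space at the real places. By Landherr's theorem \cite[Chapter~10, \S6]{Sch}, a global hermitian space $V_m$ with these completions exists if and only if $\varepsilon_m=0$. The choices in the first step allow us to change
\begin{itemize}
\item $\varepsilon_m$ and $\varepsilon_{m'}$ together, if $m,m'\geq3$ are joined,
\item $\varepsilon_m$ alone, if $m$ is joined to $1$ or to $2$, or if $m$ is flexible.
\end{itemize}
So we can make all $\varepsilon_m$ vanish on the principal block, which contains $2$ if $k_2>0$.

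Let $B$ be another block. We can make all $\varepsilon_m$ vanish on $B$ as soon as $\varepsilon_B:=\sum_{m\in B}\varepsilon_m$ is zero. Let $i_B$ be the number of scalings at inert places above $p$ made in $B$. We claim that
\begin{equation}\label{sig}
\deg B\equiv4(i_B+\varepsilon_B)\pmod8\,.
\end{equation}
Indeed, the lattices prescribed for $V_B$ are even, and unimodular away from $p$. If $\varepsilon_B=0$, then they come from a global negative definite lattice. Its discriminant form has signature $4i_B$, so (\ref{sig}) is Milgram's formula. If $\varepsilon_B=1$, we apply the same argument after scaling one $m\in B$ once more, at an auxiliary prime that is $-1$ modulo $n$.

If $p$ is self-conjugate modulo no $m\in B$, then $i_B=0$. Condition b) and (\ref{sig}) give $\varepsilon_B=0$. If $B$ has a flexible member, we can achieve $\varepsilon_B=0$, too.

In the remaining case, $B$ has no flexible member, and $p$ is self-conjugate modulo some $m\in B$. Then $p$ generates $(\Z/m\Z)^*$. As $B$ is not principal, we have $m=2\ell^j$ with $\ell$ odd, and $k_2=0$. So $a$ is even, $k_m=1$, and another $2\ell^{j'}$ must occur. Since $\dim V\leq18$, the two numbers are $6$ and $18$. Then $p$ is self-conjugate modulo both, and modulo no other member of $B$. Thus, $k_6=k_{18}=1$ and $i_B=2$.

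By (\ref{sig}), $\varepsilon_B=0$ unless $\deg B=12$, which forces $B=\{6,12,18\}$. In this \emph{exceptional case}, we omit the scaling at $p$ for $m=6$, which makes $\varepsilon_B$ vanish. Once all $\varepsilon_m$ are zero, $m=12$ must be scaled at $2$. Otherwise $V_{12}$, being hyperbolic at $p$, would contain an even unimodular lattice of rank $4$. So $m=6$ is scaled at $2$ as well. Then every non-zero vector of $V_6$ has a square of even $2$-adic valuation. In particular, $V_6$ contains no root.

Finally, if $k_2\geq3$, we use the freedom at $p$ to satisfy the product formula for the Hasse invariants of $V_2$. Then $V_2$ exists by \cite[Chapter~IV, Proposition~7]{Se}. The local lattices now define an even negative definite lattice $L\subset V$, stable under $g$. The determinant of $L_m:=L\cap V_m$ is divisible by $p$ for every $m$ that occurs, apart from $m=6$ in the exceptional case. In the next step, this one value is left out.

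\step{Third step. Removing the roots.}
We pass to a neighbour of $L$ in the sense of M.\,Kneser. Call a non-zero vector $x$ \emph{short} if $|x^2|\leq2n^2$. The number of short vectors in a definite integral lattice of rank at most $22$ is bounded by an absolute constant $C$. Fix a prime $l\equiv1\pmod n$ that is larger than $4(C+1)$ and than $(2n^3)^{22}$. We take $p_0>(2n^2l^2)^{22}$.

Let $U_m\subset V_m$ be the span of all $x\in L_m$ with $|x^2|\leq2n^2l^2$. It is stable under $g$. Since $p\mid\det L_m$, Hadamard's inequality shows that $U_m\neq V_m$.

The lattice $L\otimes\Z_l$ is the orthogonal sum of the unimodular lattices $L_m\otimes\Z_l$, and $g$ is diagonalizable on it. Fix a primitive $m$-th root of unity $\zeta\in\Z_l$. Let $x\in L_m$ be short, with eigencomponents $x_\zeta$ and $x_{\zeta^{-1}}$. Then
$$n\,(x_\zeta,x_{\zeta^{-1}})=\sum_{i=1}^n(x,g^ix)\,\zeta^i$$
is an algebraic integer, non-zero by definiteness. Its conjugates have absolute value at most $2n^3$. So it is an $l$-adic unit. Hence $(x,\cdot)$ is non-zero modulo $l$ on the $\zeta$-eigenspace.

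We choose an isotropic $\zeta$-eigenvector $y_m\in L_m\otimes\Z_l$ such that
\begin{itemize}
\item $(x,y_m)\not\equiv0\pmod l$ for all short $x\in L_m$,
\item the reduction of $y_m$ modulo $l$ is not in the reduction of $U_m\cap L$.
\end{itemize}
This requires avoiding at most $C+1$ hyperplanes in the eigenspace modulo $l$. For $m\geq3$, all eigenvectors are isotropic, and $l>C+1$ is enough. For $m=2$, we have $k_2\geq3$. There are at least $\frac12l^{k_2-1}$ isotropic vectors modulo $l$, and at most $2l^{k_2-2}$ of them lie in any hyperplane. A suitable one therefore exists and lifts by Hensel's lemma.

Let $\widetilde L\subset V$ be obtained from $L$ by replacing each $L_m\otimes\Z_l$ with
$$\{x\in L_m\otimes\Z_l\mid(x,y_m)\equiv0\!\!\pmod l\}+\Z_l\,y_m/l\,.$$
These lattices are unimodular and stable under $g$. So $\widetilde L$ is even and has the same discriminant form as $L$, with the same action of $g$.

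Suppose that $v\in\widetilde L$ is a root. It has a non-zero component $v_m$ for one of the $m$ considered here, since $v\notin V_6$ in the exceptional case. The projector onto $V_m$ lies in $\frac1n\Z[g]$. So $x:=nv_m$ is a short vector of $\widetilde L\cap V_m$. Then $lx\in L_m$, and hence $x\in U_m$. If $x\notin L$, then $lx$ is congruent modulo $l$ to a unit multiple of $y_m$, contrary to the second property of $y_m$. If $x\in L$, then $(x,y_m)\equiv0\pmod l$, contrary to the first. Thus, $\widetilde L$ has no roots.

\step{Fourth step. Conclusion.}
The rank of $\widetilde L$ is $22-k_1\leq19$. We apply Lemma~\ref{extend}, with $s=1$ for $a$ odd and $s=2$ for $a$ even. The resulting isometry has the characteristic polynomial $\Phi$. By the end of the first step, it fulfills conditions b) and c) of Theorem~\ref{main}. That theorem provides the surface. \eop
\end{ttt}

\subsection{Examples}

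\begin{example}
Let $\Phi=(T-1)^{14}(T+1)^4(T^4-T^2+1)$. Then $\Phi(-1)=0$, and $\{12\}$ is a non-principal block of degree $4$. For $p\geq5$ and $p\not\equiv11\pmod{12}$, this polynomial belongs to no $K3$ surface over any finite field of characteristic $p$. For large $p\equiv11\pmod{12}$, it belongs to one over every finite field of characteristic $p$.
\end{example}

\begin{example}\label{ex21}
Let $a$ be even and $\Phi=(T-1)^{21}(T+1)$. Both conditions of Theorem~\ref{zeta} hold, but $\Phi$ does not occur over $\F_q$.

Indeed, $g$ would be the reflection in a primitive vector $v$ of negative square. Since $v^2$ divides $2(v,x)$ for all $x\in N$, and $A_N$ is annihilated by $p$, we have $v^2=-2$ or $v^2=-2p$. The first case violates Theorem~\ref{main}.a). In the second, $g$ acts on $A_N$ as the reflection in $v/p$, which violates Theorem~\ref{main}.b). Thus, over a finite field of odd square order, no $K3$ surface has Picard number $21$.
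\end{example}

\end{document}
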